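\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{The Thurston polytope for pretzel links\\ and Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use $L^2$-torsion to find an explicit formula for the Thurston norm of every Montesinos link with more than one component. For pretzel links, with any number of strands and any twist coefficients, the formula takes a closed form. We apply it to describe the norm balls of the non-alternating chain links, which Baik and Tranchida had predicted.
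\end{abstract}

\section{Introduction}

The Thurston norm of a knot complement records a single number, the genus. For a link it is a piecewise linear function of several variables, and it is known for few families of non-alternating links. Licata \cite{Li} computed it for the pretzel links $P(-2r_1-1,2q_1,-2q_2,2r_2+1)$ with $q_i,r_i>0$. Cigna \cite{C2} recently treated the links $P(2k_1,2k_2,2k_3)$ which are alternating or satisfy $k_1<-1$, $k_2,k_3>0$ and $k_1k_2+k_2k_3+k_3k_1\le k_1$. In this paper we determine the norm for all pretzel links, and more generally for all Montesinos links.

Let $L=L(s_1,\dots,s_n)$ be formed from a cyclic row of rational tangles of slopes $s_i=\beta_i/\alpha_i$, at least three of which are not integers. Outside the tangles, the diagram has a top region $t$, a bottom region $b$, and a region $x_i$ between tangles $i$ and $i+1$. A class $\phi\in H^1(S^3-L;\R)$ numbers the regions: $t$ gets $0$, and when we cross an oriented strand from right to left the number grows by the value of $\phi$ on its meridian. Let $B$ and $X_i$ be the numbers of $b$ and $x_i$. We call $\phi$ \emph{generic} if no $X_i$ equals $0$, $B$ or $B/2$. For generic $\phi$, after a possible change of its sign, Lemma~\ref{lem:normal} redraws $L$ in the \emph{normal form}
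\[
L=L(s_1,\dots,s_n,2e),\qquad 0<|s_i|<1,\quad e\in\Z,\quad B=-h\le 0,\quad X_i>B/2 .
\]
Here tangle $i$ lies between $x_{i-1}$ and $x_i$, the integer tangle lies between $x_n$ and $x_0$, and $X_0=X_n$.

Each slope $s=\beta/\alpha$ has a cyclic word $r(s)$, defined up to inversion. Start in the square $[0,1]^2$ of the $(\xi,\eta)$-plane and travel through the vector $(2\alpha,2\beta)$ along a line which misses $\Z^2$. On crossing a line $\xi=j$, write $x$ if $j$ is even and $y$ if $j$ is odd. On crossing a line $\eta=j$, write $t$ if $j$ is even and $b$ if $j$ is odd. Give the letters the exponents $+1,-1,+1,\dots$ in turn. For example, $r(1/2)=xt^{-1}yx^{-1}by^{-1}$. We regard the word as a closed path whose \emph{vertices} are its initial subwords. A vertex is \emph{front} or \emph{back} according as its length is even or odd, so each letter has a front end and a back end.

Let $0<|s|<1$, and put $(c,d)=(t,b)$ if $s>0$ and $(c,d)=(b,t)$ if $s<0$. The letters $x$ and $y$ cut the path into $2\alpha$ \emph{strips}. Up to inversion, a strip and its two bounding letters read
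\[
x^{-1}y\ (\textit{valley}),\quad xy^{-1}\ (\textit{peak}),\quad xc^{-1}y\ (\textit{left step}),\quad\text{or}\quad yd^{-1}x\ (\textit{right step}).
\]
All four kinds occur, and each strip other than a valley contains exactly one back vertex.

For tangle $i$ we take $x=x_{i-1}$ and $y=x_i$. The \emph{height} of a vertex is the sum of the numbers of its letters, counted with their exponents. We define:
\begin{itemize}
\item $w_i$, the difference between the greatest and least heights of the front ends of the letters $y$;
\item $\pi_i$, $\ell_i$, $\rho_i$, the least heights of the back vertex of a peak, a left step, and a right step, each measured from the lowest front vertex;
\item $\delta_i=\max(\pi_i,\ell_i,\rho_i)$. The tangle receives the left and right \emph{marks} $(c,d)$, $(d,d)$ or $(c,c)$ according as the maximum is $\pi_i$, $\ell_i$ or $\rho_i$. Ties may be broken arbitrarily.
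\end{itemize}
An index $i\in\Z/n$ is a \emph{conflict} if the right mark of tangle $i$ differs from the left mark of tangle $i+1$. Let $\delta$ be the least of all the $\delta_i$ and of those $X_i$ for which $i$ is a conflict.

\begin{theorem}\label{thm:main}
For a generic class $\phi$ in normal form,
\[
\|\phi\|_T=w_1+\dots+w_n-h+\Omega,
\]
where $\Omega$ is given as follows.
\begin{itemize}
\item[(a)] Suppose that all $X_i>0$. Then $\Omega=|e|h$ if $e\ne0$, and $\Omega=-2\delta$ if $e=0$.
\item[(b)] Otherwise all the $X_i$ equal $-p$, with $0<p<h/2$. If $e=0$, all $|s_i|>1/2$, and the signs of the $s_i$ alternate cyclically, then $\Omega=-2\min_i\pi_i$. In all other cases $\Omega=|eh+\kappa p|$, where $\kappa$ is the sum of the signs of those $s_i$ with $|s_i|>1/2$.
\end{itemize}
\end{theorem}

Generic classes are dense when $L$ has more than one component, so the theorem determines the whole norm.

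Ozsv\'ath and Szab\'o \cite{OS} showed that the Alexander polynomial determines the norm of an alternating link, and Gabai \cite{G} found the genera of oriented arborescent links, which give the norm of classes with all coordinates $\pm1$. Licata used link Floer homology, and Cigna used sutured manifold hierarchies. We use the theorem of Friedl and L\"uck \cite{FL1} that $L^2$-torsion detects the norm. The idea of reading the norm from the extreme vertices of a relator appears in \cite{FST} for two-generator groups, and Duan \cite{D} has used leading terms of the $L^2$-torsion to study Seifert surfaces, including one for the alternating chain link. Our main task is to decide when the leading terms from different tangles cancel.

For the pretzel link $P(a_1,\dots,a_n)=L(1/a_1,\dots,1/a_n)$ the result can be stated in terms of the standard diagram. Let $\varepsilon_i$ be the sign of $a_i$.

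\begin{corollary}\label{cor:pretzel}
Suppose that no $a_i$ is zero and that at least three satisfy $|a_i|\ge2$.

\emph{(i)} Suppose that some $a_i$ is even and that no $X_i$ is zero. Put $\Delta_i=|X_i-X_{i-1}|$, and call column $i$ \emph{parallel} if $X_{i-1}X_i<0$. Then
\[
\|\phi\|_T=\sum_i|X_i|+\sum_i\Big(\frac{|a_i|}{2}-1\Big)\Delta_i-2\delta .
\]
Here $\delta=0$ unless the signs of the parallel columns sum to zero. If they do, ignore the columns with $|a_i|=1$. Then $\delta$ is the least of the $\delta_i$ below and of those $|X_i|$ for which the right mark of column $i$ differs from the left mark of the next column.
\[
\begin{array}{l|l|l}
\text{column}&\delta_i&\text{marks}\\ \hline
\text{parallel}&|a_i|\Delta_i/2&(-\varepsilon_i,\varepsilon_i)\\
\text{not parallel, }|a_i|=2&|X_{i-1}|+|X_i|&(\varepsilon_i,-\varepsilon_i)\\
\text{not parallel, }|a_i|\ge4,\ |X_{i-1}|\le|X_i|&|a_i|\Delta_i/2+|X_{i-1}|&(\varepsilon_i,\varepsilon_i)\\
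\text{not parallel, }|a_i|\ge4,\ |X_{i-1}|>|X_i|&|a_i|\Delta_i/2+|X_i|&(-\varepsilon_i,-\varepsilon_i)
\end{array}
\]

\emph{(ii)} Suppose that $|a_i|=2k_i+1$ for all $i$ and that $n$ is even. Let $K=\sum k_i$, let $N$ be the number of positive $k_i$, and let $k_*$ be the least of them. Put $e=\frac12\sum\varepsilon_i$ and $j=\sum_{k_i=0}\varepsilon_i$. Call $L$ \emph{balanced} if $e=0$ and the signs of the columns with $k_i>0$ alternate cyclically. Orient both components from left to right, and let $p\le q$ be the absolute values of $\phi$ on their meridians. If the two values have opposite signs, then
\[
\|\phi\|_T=K(p+q)+(|e|-1)(q-p)-2\delta,
\]
where $\delta=0$ if $e\neq0$, $\delta=p+k_*(p+q)$ if $L$ is balanced, and $\delta=p$ otherwise. If they have the same sign, then
\[
\|\phi\|_T=K(q-p)+(N-1)p-q+|e(q-p)+jp|-2\delta,
\]
where $\delta=k_*(q-p)$ if $L$ is balanced and $\delta=0$ otherwise.
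\end{corollary}

Baik and Tranchida \cite{BT} found the norm balls of the alternating chain links and made a conjecture about the others. These are the $n$-component links $C(n,-m)=L(\frac12,\dots,\frac12,-m)$ with $0<m<n$. An orientation of the components selects an orthant of $H^1$, spanned by the classes $\mathbf u_i$ dual to the oriented meridians. The generic classes in this orthant share a normal form with clasps of slope $\pm\frac12$. Call the orientation \emph{special} if exactly $m$ of these slopes are negative.

\begin{corollary}\label{cor:chain}
Let $n\ge3$ and $0<m<n$, with $(n,m)\ne(3,1),(3,2),(4,2)$. The Thurston norm ball of $C(n,-m)$ is the convex hull of the $\pm\mathbf u_i$ and the points
\[
\frac{1}{n-2-|J|}\sum_{i\notin J}\mathbf u_i .
\]
Here the orientation ranges over the special ones, and $J$ ranges over the sets of pairwise non-adjacent components each of which lies between clasps of opposite signs.
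\end{corollary}

The excluded links are the non-hyperbolic ones. The points in the corollary are those which \cite{BT} constructs by flips and full twists and conjectures to span the ball.

Sections 2 and 3 discuss the Thurston norm and Montesinos links. In Section 4 we deduce the corollaries and compare them with earlier computations. Section 5 collects the facts we need about $L^2$-torsion, and Section 6 contains the proof of Theorem~\ref{thm:main}.

\section{The Thurston norm}

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi(S'))$ over the components $S'$ of $S$.

\begin{definition}
For $\phi\in H^1(S^3-L;\Z)$, the Thurston norm $\|\phi\|_T$ is the least value of $\chi_-(S)$ over the properly embedded surfaces $S$ in the exterior of $L$ which are dual to $\phi$.
\end{definition}

Thurston \cite{T} proved that this function extends to a seminorm on $H^1(S^3-L;\R)$ whose unit ball is a polyhedron. In particular, the norm is continuous. It is unchanged when $L$ is replaced by its mirror image.

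\begin{definition}
The dual Thurston polytope is the set of $\zeta\in H_1(S^3-L;\R)$ with $\phi(\zeta)\le\|\phi\|_T$ for all $\phi$.
\end{definition}

The vertices of this polytope are the gradients of the linear pieces of the norm, so they can be read from Theorem~\ref{thm:main}. McMullen \cite{M} showed that the Alexander polynomial bounds the norm from below. For Montesinos links the polynomial may vanish \cite{Li}, and then the bound gives no information.

\section{Montesinos links}

Enclose each tangle in a ball. The boundary of the ball, minus the four endpoints of the tangle, is the quotient of $\R^2-\Z^2$ by the group generated by half-turns about lattice points. It meets the projection sphere in four arcs. These lie in the regions $x,y,t,b$ to the left of, to the right of, above and below the tangle, and they lift to the grid lines carrying the same letters. The tangle has slope $s$ if its strands are separated by a disc whose boundary is the image of a line of slope $s$. The opposite sign convention would only replace $L$ by its mirror image.

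We require at least three non-integer slopes, all finite. The pretzel and Montesinos links so omitted are two-bridge links, or connected sums and split unions of them. They are alternating, and their norms are known \cite{OS,C1}. The genera of Montesinos knots are also known \cite{G,HM}.

\begin{lemma}\label{lem:normal}
Generic classes are dense unless $L$ is a knot with all $\alpha_i$ odd. Up to sign, every generic class has a normal form. If $h>0$ in the normal form, then all $\beta_i$ are even and all $X_i$ are equal.
\end{lemma}

\begin{proof}
Let a tangle lie between regions numbered $X$ and $Y$. The strand at its northwest endpoint ends at the southwest, northeast or southeast according as $\alpha$ is even, $\beta$ is even, or both are odd. Comparing the numbers across the two ends of this strand gives, respectively,
\begin{equation}\label{eq:three}
B=0,\qquad X=Y,\qquad X+Y=B .
\end{equation}
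Up to sign, $X_i$ and $X_i-B$ are the values of $\phi$ on the meridians of the two strands beside $x_i$. If some $\alpha_j$ is even, then $B=0$ for every class. If all $\alpha_j$ are odd and $L$ is not a knot, these two strands belong to different components. In both cases the non-generic classes lie in finitely many hyperplanes.

Choose the sign of $\phi$ so that $B\le0$. A Reidemeister II move across $x_i$ creates tangles of slopes $1$ and $-1$. Absorbing them into their neighbours changes $(s_i,s_{i+1})$ to $(s_i+1,s_{i+1}-1)$ and changes $X_i$ to $B-X_i$. Make this move wherever $X_i<B/2$. The third case of \eqref{eq:three} is then impossible. This shows that all integer slopes are now even, and it proves the last assertion. Making the move twice transfers a full twist and changes no number. We can therefore bring every slope into $(-1,1)$, discard the zeros, and collect the remainder in one tangle of slope $2e$. The sum of the slopes is preserved throughout.
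\end{proof}

Now let $L$ be in normal form. The complement of the balls and of the strands joining them is a handlebody. Its spine has one vertex in front of the projection sphere, one behind it, and an edge from front to back through each of the regions $t,b,x_0,\dots,x_n$. The exterior of $L$ is obtained by attaching one two-handle for each tangle, along the curve of slope $s$, and this curve reads $r(s)$ in the spine. For the integer tangle, $r(2e)=(bt^{-1})^ey(b^{-1}t)^ex^{-1}$. Collapsing the edge $t$, we find that the exterior is simple homotopy equivalent to the two-complex of the presentation
\begin{equation}\label{eq:pres}
G=\langle\, b,x_0,\dots,x_n \mid r_1,\dots,r_n,\ x_0=b^{-e}x_nb^{e}\,\rangle .
\end{equation}
Here $r_i$ is $r(s_i)$ with $x=x_{i-1}$, $y=x_i$ and $t=1$. With a suitable sign convention for meridians, $\phi(x_i)=X_i$ and $\phi(b)=-h$. Thus vertices are elements of $G$, and their heights are their values under $\phi$.

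The double branched cover of $L$ is Seifert fibered over $S^2$ with $n\ge3$ exceptional fibers, and $b$ lifts to a regular fiber \cite[Chapter 12]{BZ}. Such a manifold is irreducible and is not $S^3$. Its regular fiber is not null-homotopic. For infinite fundamental group this is \cite[Lemma 3.2]{S}. Otherwise a null-homotopic fiber would give a free action of a dihedral group, $A_4$, $S_4$ or $A_5$ on $S^3$, contrary to \cite{Mi}. Hence $L$ is non-split and non-trivial, and $b\neq1$ in $G$.

Finally, the reflections of the plane in the lines $\xi=\frac12$, $\eta=\frac12$ and $\xi=0$ give three symmetries of the words. The word $r(-s)$ is obtained from $r(s)$ by any one of the following operations:
\begin{equation}\label{eq:sym}
\text{exchange $x$ and $y$;}\qquad\text{exchange $t$ and $b$;}\qquad\text{reverse all exponents.}
\end{equation}

\section{Pretzel links and chain links}

We assume Theorem~\ref{thm:main} in this section. For a single tangle, $X$ and $Y$ denote the numbers of $x$ and $y$ in the normal form.

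\begin{proof}[Proof of Corollary~\ref{cor:pretzel}]
(i) Here $h=0$, so heights do not depend on the sign of a slope. We write the marks $t$ and $b$ as $+$ and $-$. Passing to the normal form replaces each $X_i$ by $|X_i|$. A parallel column acquires the slope $1/a_i-\varepsilon_i$, and the other columns, which are all even, keep their slopes. Hence $2e$ is the sum of the signs of the parallel columns, and the columns with $|a_i|=1$ disappear.

For $a\ge2$, the word $r((a-1)/a)$ has one valley and one peak. They are joined by two runs, each containing $a$ letters $x,y$ separated by steps. Therefore
\[
\pi=a(X+Y)/2,\qquad \ell=X,\qquad\rho=Y,\qquad w=\pi-Y .
\]
Next, $r(1/2k)=(yx^{-1})^kb(y^{-1}x)^kt^{-1}$. With $\Delta=|X-Y|$, its heights give $w=X+(k-1)\Delta$ and
\[
(\ell,\rho)=\begin{cases}(X,\ X+k\Delta)&X\le Y,\\ (Y+k\Delta,\ Y)&X\ge Y,\end{cases}
\qquad
\pi=\begin{cases}X+Y&k=1,\\ \max(X,Y)&k\ge2.\end{cases}
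\]
These values produce the table. In every case $w_i=|X_{i-1}|+(|a_i|/2-1)\Delta_i$, and this expression vanishes when $|a_i|=1$.

(ii) By continuity we may assume $0<p<q$. In the normal form all numerators are even, so the slopes are $1/a_i-\varepsilon_i=-\varepsilon_i\,2k_i/(2k_i+1)$ and $2e=\sum\varepsilon_i$. We have
\[
r\big(2k/(2k+1)\big)=(xt^{-1}yb^{-1})^k\,xy^{-1}\,(tx^{-1}by^{-1})^k .
\]
If the values of $\phi$ have opposite signs, then $X=Y=p$ and $h=q-p$. For either sign of the slope, $w=k(p+q)$, $\pi=p+k(p+q)$ and $\ell=\rho=p$. Apply Theorem~\ref{thm:main}(a). If the values have the same sign, then $X=Y=-p$ and $h=p+q$. For either sign of the slope, $w=p+k(q-p)$ and $\pi=k(q-p)$. Since $\kappa=j-2e$, Theorem~\ref{thm:main}(b) gives the stated formula.
\end{proof}

As an example, take Licata's links, and put $q_S=\min(q_1,q_2)$ and $r_S=\min(r_1,r_2)$. Up to sign, a generic class has $(X_1,X_2,X_3,X_4)=(\lambda,\mu,\lambda,-\lambda)$ with $\lambda>0$. The corollary gives
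\[
\|\phi\|_T=(2r_1+2r_2+1)\lambda+|\mu|+(q_1+q_2-2)|\lambda-\mu|-2\delta,
\]
where
\[
\delta=\begin{cases}\lambda&\mu>\lambda,\\
\min\{(2r_S+1)\lambda,\ \mu+q_S(\lambda-\mu)\}&0<\mu<\lambda,\\
\min\{(2r_S+1)\lambda,\ q_S(\lambda-\mu)\}&\mu<0.\end{cases}
\]
In the coordinates $(-\mu,\lambda)$, the coefficient vectors of the linear functions appearing here are, up to sign, the points listed in \cite[Theorem 1]{Li}.

For $P(2k_1,2k_2,2k_3)$ with $k_1<-1$ and $k_2,k_3>1$, consider the class $(X_1,X_2,X_3)=(0,k_3,k_2+k_3-1)$. Its norm is
\[
(|k_1|-1)(k_2+k_3-1)+2k_2k_3-2\min\{k_2k_3,\ |k_1|(k_2+k_3-1)\}.
\]
Cigna's hypothesis says exactly that the minimum is $k_2k_3$, and in that case the value agrees with \cite{C2}.

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
The sum of the slopes is $n/2-m$, so $e=0$ exactly for the special orientations. In any other orthant the norm is $\sum X_i$. In a special orthant, let $I$ be the set of components lying between clasps of equal sign. The norm there is $\sum X_i-2\delta$, where $\delta$ is the least of the sums $X_{i-1}+X_i$ and of the $X_i$ with $i\in I$.

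Consider the polyhedron $\{X\ge0,\ \delta\ge1\}$. It is defined by $X\geq 0$, by $X_i\ge1$ for $i\in I$, and by the inequalities $X_{i-1}+X_i\ge1$ along the graph obtained by deleting $I$ from the $n$-cycle. This graph is bipartite, since $n$ is even when $I$ is empty. By total unimodularity the vertices of the polyhedron have coordinates $0$ and $1$. They are therefore among the vectors $\mathbf v_J=\sum_{i\notin J}\mathbf u_i$ with $J$ as in the statement.

Our assumptions on $(n,m)$ ensure that $n-2-|J|>0$. Since $\|\mathbf v_J\|_T\le n-2-|J|$ and $\|\mathbf u_i\|_T=1$, all the listed points lie in the ball. Conversely, a class in the orthant can be written as $\delta\sum_J\lambda_J\mathbf v_J+\sum_i\mu_i\mathbf u_i$, with $\lambda_J,\mu_i\ge0$ and $\sum\lambda_J=1$. Its norm is then $\delta\sum\lambda_J(n-2-|J|)+\sum\mu_i$. So a class of norm one is a convex combination of the listed points.
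\end{proof}

\section{$L^2$-torsion}

We recall only what the proof requires, and refer to \cite{FL1}, \cite[Sections 3 and 4]{FL2} and \cite[Chapter 10]{Lu} for details.

Let $G$ be the group of a non-split link other than the unknot. The Linnell ring $\D=\D(G)$ is the division closure of $\Q G$ in the algebra $\mathcal U(G)$ of operators affiliated with the group von Neumann algebra. The group $G$ is torsion-free and satisfies the Atiyah conjecture. Hence $\D$ is a skew field, as is $\D(N)\subset\D$ for each subgroup $N$.

Let $\phi\colon G\to\Z$ be onto with kernel $N$, and choose $z$ with $\phi(z)=1$. Then $\D$ is the Ore field of fractions of the twisted Laurent polynomial ring $\D(N)[z^{\pm1}]$. Each non-zero $f\in\D$ therefore has an expansion $\sum_{j\ge k}f_jz^j$ with $f_j\in\D(N)$ and $f_k\ne0$.

\begin{definition}
The \emph{order} of $f$ is $v_\phi(f)=k$, its \emph{initial term} is $\ini(f)=f_kz^k\in\D$, and its \emph{degree} is $\deg f=-v_\phi(f)-v_{-\phi}(f)$.
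\end{definition}

Under multiplication, orders add and initial terms multiply. In particular, the degree of a Dieudonn\'e determinant is well defined. For $f\in\Q G$, the initial term is the sum of the terms of $f$ on which $\phi$ is least.

Friedl and L\"uck proved that the dual Thurston polytope is twice the polytope of the universal $L^2$-torsion. Evaluated on $\phi$, their result reads as follows.

\begin{theorem}[\cite{FL1}]\label{thm:FL}
Suppose that the link exterior is simple homotopy equivalent to the two-complex of a presentation of $G$ of deficiency one. Let $g$ be a generator which is non-trivial in $G$, and let $A$ be the matrix of Fox derivatives with the column of $g$ deleted. Then $A$ is invertible over $\D$, and
\[
\|\phi\|_T=\deg\det A-\deg(1-g).
\]
\end{theorem}

We also use the standard crossed product decomposition of $\D$ over a finite quotient.

\begin{lemma}\label{lem:grading}
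Let $G\to F$ be a surjection onto a finite group. Then $\D=\bigoplus_{\tau\in F}\D_\tau$, where $\D_\tau\D_{\tau'}\subset\D_{\tau\tau'}$ and $\D_\tau$ contains every element of $G$ mapping to $\tau$. For each subgroup $H\le F$, the sum $\bigoplus_{\tau\in H}\D_\tau$ is a skew field.
\end{lemma}

\begin{proof}
Let $N$ be the kernel, and put $\D_\tau=\D(N)g_\tau$ for a lift $g_\tau$ of $\tau$. The sum is direct because $\mathcal U(G)=\bigoplus\mathcal U(N)g_\tau$, and the product rule holds because $G$ normalizes $\D(N)$. The sum over $H$ is a domain of finite dimension over the skew field $\D(N)$, so it is a skew field. For $H=F$ it contains $\Q G$ and therefore equals $\D$.
\end{proof}

The \emph{support} of $f\in\D$ is the set of $\tau\in F$ for which the component $f_\tau$ is non-zero.

\section{Proof of Theorem 1}

The conditions which fix a case of the theorem and a choice of marks are rational linear equations and inequalities. By homogeneity and continuity we may therefore assume that $\phi$ is integral and primitive. We write $v=v_\phi$.

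Let $Q_i=\partial r_i/\partial x_{i-1}$ and $R_i=\partial r_i/\partial x_i$. Thus $Q_i$ is the sum of the front ends of the letters $x$, each with the exponent of its letter as coefficient, and $R_i$ is the corresponding sum for $y$. We drop the index $i$ when only one tangle is involved.

We begin with the clasp $s=1/2$, which illustrates the method. Here $xyx^{-1}=yb^{-1}$, $Q=1-yb^{-1}$ and $R=x-1$. Suppose that $X,Y>0$ and $h=0$. The ratio $M=-R^{-1}Q$ expands as $1+x-yb^{-1}+\cdots$. The terms $x$ and $yb^{-1}$ could cancel against terms from the neighbouring tangles. A change of variables removes them:
\[
(1-yb^{-1})^{-1}M(1-x)=1+xy(1-b^{-1})+\cdots .
\]
The new term involves both $x$ and $y$, and we shall see that no other tangle can cancel it.

To separate the tangles we use the classical reflection quotient of a Montesinos link group \cite[Chapter 12]{BZ}. Let
\[
W=\langle\,\sigma_i,\ i\in\Z/n\mid\sigma_i^2,\ (\sigma_{i-1}\sigma_i)^{\alpha_i}\,\rangle .
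\]
Sending $x_i\mapsto\sigma_i$ and $b\mapsto1$ defines a surjection $G\to W$. Let $W_i=\langle\sigma_{i-1},\sigma_i\rangle$, a dihedral group of order $2\alpha_i$, and let $U_l$ be generated by all the $\sigma_j$ except $\sigma_l$. The facts about Coxeter groups used below are in \cite[Chapter 5]{H}. In particular, subgroups generated by two sets of the $\sigma_j$ intersect in the subgroup generated by the common $\sigma_j$.

The vertices in one strip of $r_i$ have the same image in $W$, and this identifies the $2\alpha_i$ strips with the elements of $W_i$. Crossing a letter $x$ or $y$ multiplies on the right by $\sigma=\sigma_{i-1}$ or $\sigma'=\sigma_i$, respectively. The terms of $R_i$ lie in distinct strips, so none of them cancel and $\deg R_i=w_i$. Likewise $Q_i\neq0$. Put
\[
M_i=-R_i^{-1}Q_i,\qquad\Theta=1-b^{-e}M_n\cdots M_1 .
\]
Delete the column of $b$ from the Fox matrix of \eqref{eq:pres}, and multiply row $i$ on the left by $R_i^{-1}$. That row then has entries $-M_i$ and $1$ in the columns of $x_{i-1}$ and $x_i$. The last row has entries $1$ and $-b^{-e}$ in the columns of $x_0$ and $x_n$. Gaussian elimination shows that the original determinant is $\pm R_1\cdots R_n\Theta$. Since $b\ne1$, Theorem~\ref{thm:FL} gives
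\begin{equation}\label{eq:norm}
\|\phi\|_T=w_1+\dots+w_n-h+\deg\Theta .
\end{equation}
It remains to prove that $\deg\Theta=\Omega$.

In the dual of the geometric representation of $W$, the subgroup $U_l$ is the stabilizer of the $l$th basis vector \cite[Theorem 5.13]{H}. The matrices of this representation have entries in a finitely generated ring of algebraic integers. Reducing them modulo a large integer gives a finite quotient $F$ of $W$ with the following property:
\begin{quote}
$(*)$ If $\tau\in W_i$, $\tau'\in W_j$, and the image of $\tau\tau'$ lies in the image of $U_l$, then $\tau\tau'\in U_l$.
\end{quote}
Since $\bigcap U_l=1$, the union of the $W_i$ injects into $F$, and we identify it with its image. From now on supports are taken in $F$. Let $\D^{i}$ be the skew field of elements supported in $W_i$. It contains $x_{i-1}$, $x_i$ and $b$. Call $f\in\D^i$ \emph{essential} if its support is not contained in $\{1,\sigma_{i-1},\sigma_i\}$.

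\begin{lemma}\label{lem:nocancel}
\emph{(i)} Consider a non-empty sum whose terms are essential elements of $\D^i$ for distinct indices $i$, and elements with support $\{\sigma_j\}$ for distinct indices $j$. The sum is non-zero.

\emph{(ii)} If $m_i\in\D^i$ and $m_n\cdots m_1=1$, then the support of each $m_i^{\pm1}$ contains at most two elements of even length.
\end{lemma}

\begin{proof}
(i) An element of $W_i-\{1,\sigma_{i-1},\sigma_i\}$ lies in no other $W_j$. So an essential term has a component which nothing cancels. If there is no essential term, the supports are disjoint.

(ii) Permute the product cyclically. The factors other than $m_i$ and $m_{i-1}$ are supported in the image of $U_{i-1}$, so by Lemma~\ref{lem:grading} the same is true of $m_im_{i-1}$. Let $\tau$ be in the support of $m_i$, and let $m'$ be the part of $m_i$ supported in the coset $\tau W_{i-1}$. The part of $m_im_{i-1}$ supported in this coset is $m'm_{i-1}\neq0$. By $(*)$, the coset $\tau W_{i-1}$ meets $U_{i-1}$ in $W$.

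Let $\tau_0$ be the shortest element of this coset. Every element of the coset has a reduced word beginning with one for $\tau_0$, so $\tau_0\in W_i\cap U_{i-1}=\{1,\sigma_i\}$. Then $\tau_0^{-1}\tau\in W_i\cap W_{i-1}=\{1,\sigma_{i-1}\}$. Hence $\tau\in\{1,\sigma_i,\sigma_{i-1},\sigma_i\sigma_{i-1}\}$. For $m_i^{-1}$, invert the product and reverse the cyclic order.
\end{proof}

We next make the change of variables for a general tangle. Given marks $(g,g')$, put
\[
\widetilde M=(1-yg'^{-1})^{-1}M(1-xg^{-1}).
\]
We say that the marks $(c,d)$ \emph{count} peaks, that $(d,d)$ count left steps, and that $(c,c)$ count right steps. Let $\theta=1-b^{-1}$. It has order $0$, and $\ini(\theta)$ has support $\{1\}$.

\begin{lemma}\label{lem:identity}
There is a sum $S$ of the back vertices of the counted strips, each with coefficient $\pm1$, such that
\[
\widetilde M=1-(1-yg'^{-1})^{-1}R^{-1}S\,\theta .
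\]
\end{lemma}

\begin{proof}
The claim is equivalent to $Q(1-xg^{-1})+R(1-yg'^{-1})=S\theta$. On the left, a letter $x^{\pm1}$ with front end $u$ and back end $u'$ contributes $\pm(u-u'g^{-1})$, and a letter $y^{\pm1}$ contributes $\pm(u-u'g'^{-1})$. Group these terms by the strip containing $u$ or $u'$. A valley contributes $0$. A peak, a left step and a right step with back vertex $u'$ contribute, respectively,
\[
\pm u'(g'^{-1}-g^{-1}),\qquad\pm u'(c^{-1}-g^{-1}),\qquad\pm u'(d^{-1}-g'^{-1}).
\]
Each expression is $\pm u'\theta$ if the strip is counted, and $0$ if it is not.
\end{proof}

Suppose that $v(yg'^{-1})>0$, and let $f=\ini(\widetilde M-1)$. Then
\[
v(\widetilde M-1)=v(S)-v(R),\qquad \ini(R)f=-\ini(S)\ini(\theta),
\]
and so $f\in\D^i$. Let $\mathcal A$ and $\mathcal Z$ be the sets of strips supporting $\ini(R)$ and $\ini(S)$. If $f$ is not essential, then comparing components shows that for every strip $\tau\notin\mathcal A$,
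\begin{equation}\label{eq:test}
\tau\in\mathcal Z\iff \ini(R)_{\tau\sigma}\,f_\sigma+\ini(R)_{\tau\sigma'}\,f_{\sigma'}\ne0 .
\end{equation}
In particular, every strip in $\mathcal Z-\mathcal A$ then has a neighbour in $\mathcal A$.

\begin{lemma}\label{lem:a}
In case \emph{(a)}, $\ini(M_i)=1$. With the marks chosen in the introduction, $\widetilde M_i-1$ has order $\delta_i>0$ and its initial term is essential. If $X=Y$, then $\ell_i=\rho_i=X\le\pi_i$.
\end{lemma}

\begin{proof}
The elements $xt^{-1}$, $xb^{-1}$, $yt^{-1}$ and $yb^{-1}$ all have positive height. So the front vertex of a step is higher than some other front vertex, and the lowest front vertices are valleys. A valley occurs in $Q$ and $R$ with opposite signs. Thus $\mathcal A$ is the set of lowest valleys, $\ini(Q)=-\ini(R)$, and $\ini(M)=1$. Measure heights from the lowest valleys. Then $v(\widetilde M-1)=\delta_i$.

The back vertex of a peak is an end of both an $x$ and a $y$. That of a left step is an end of an $x$, and that of a right step is an end of a $y$. Hence
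\[
\pi\ge\max(X,Y),\qquad\ell\ge X,\qquad\rho\ge Y .
\]
Moreover, let $\tau$ be a strip whose back vertex has height $H$. Then $\tau\sigma\in\mathcal A$ exactly when $\tau$ is a peak or left step with $H=X$. Similarly, $\tau\sigma'\in\mathcal A$ exactly when $\tau$ is a peak or right step with $H=Y$.

Suppose that $f$ is not essential. The set $\mathcal Z$ is non-empty and contains no valley, so \eqref{eq:test} gives $\delta_i\le\max(X,Y)$. The argument is symmetric in $x$ and $y$, so assume $X\le Y$. Then $\pi=\rho=\delta_i=Y$, and there are a peak $\tau_1$ and a right step $\tau_2$ with $H=Y$.

If $X<Y$, each of $\tau_1,\tau_2$ has just one neighbour in $\mathcal A$, across its letter $y$. By \eqref{eq:test}, both lie in $\mathcal Z$ or neither does. Only one kind of strip is counted, so neither does, and $\mathcal Z$ consists of left steps with $H=Y$. These have no neighbour in $\mathcal A$, a contradiction.

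If $X=Y$, there is also a left step $\tau_3$ with $H=X$, and exactly one of $\tau_1,\tau_2,\tau_3$ lies in $\mathcal Z$. By \eqref{eq:test}, $\tau_3\in\mathcal Z$ if and only if $f_\sigma\neq0$, and $\tau_2\in\mathcal Z$ if and only if $f_{\sigma'}\neq0$. Both neighbours of $\tau_1$ lie in $\mathcal A$. So $\tau_1\notin\mathcal Z$ if both components vanish, and $\tau_1\in\mathcal Z$ if just one vanishes. The number of the three strips lying in $\mathcal Z$ is therefore never one, which is again a contradiction.

For the last assertion, leave a lowest valley through its letter $x$. We arrive either at a left step, or at a peak followed by another lowest valley, which we again leave through its letter $x$. The word contains steps, so this process ends at a left step with $H=X$. Thus $\ell=X$, and in the same way $\rho=Y$.
\end{proof}

\begin{lemma}\label{lem:b}
In case \emph{(b)} the following hold.
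\begin{itemize}
\item[(i)] If $|s_i|<1/2$, then $v(M_i)=0$, and the support of one of $\ini(M_i)^{\pm1}$ contains three elements of even length.
\item[(ii)] If $s_i>1/2$, then $\ini(M_i)=-x_{i-1}^{-1}$. If $s_i<-1/2$, then $\ini(M_i)=-x_i$.
\item[(iii)] If $|s_i|>1/2$ and the marks are $(c,d)$, then $\widetilde M_i-1$ has order $\pi_i>0$ and its initial term is essential.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X=Y=-p$, exchanging $x$ and $y$ changes no height. By \eqref{eq:sym} this exchange negates the slope, and it inverts $M$ and, for the marks $(c,d)$, also $\widetilde M$. We may therefore assume $s>0$. Put $q=h-p$, so that $q>p$.

Define the \emph{level} of a letter $x$ or $y$ to be the height of its front end. A \emph{block} is a maximal subword containing neither $t$ nor $b$. The level is constant on a block. Across a left step $xt^{-1}y$, the level of $y$ is lower than that of $x$ by $p$. Across a right step $yb^{-1}x$, it is lower by $q$. Each block lies between a left step and a right step and has length $\lfloor1/s\rfloor$ or $\lceil1/s\rceil$. These two integers are consecutive, since $\beta$ is even and $\alpha$ is odd.

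A lowest block must begin and end with a letter $y$. Its length is therefore the odd one of the two integers, say $2k+1$, and $k=0$ exactly when $s>1/2$. Read from its left step, the block is $y(x^{-1}y)^k$. Put $\gamma=yx^{-1}$. Then
\[
\ini(R)=E(1+\gamma+\dots+\gamma^k),
\]
where $E\ne0$ is a signed sum of the front vertices of these left steps.

(i) If $k\ge1$, the same blocks give $\ini(Q)=-E(\gamma+\dots+\gamma^k)$. Hence $v(M)=0$ and
\[
\ini(M)=\frac{\gamma-\gamma^{k+1}}{1-\gamma^{k+1}}\in\Q(\gamma).
\]
The element $\gamma$ has infinite order in $G$ and order $\alpha$ in $F$. So the components of $\ini(M)$ are found by sorting the terms of its power series according to their exponents modulo $\alpha$. The series contains $\gamma$, $\gamma^{k+2}$ and $\gamma^{2k+3}$. These exponents are distinct modulo $\alpha$, because $\alpha$ is odd and $\alpha\ge2k+1>k+1$.

(ii) If $k=0$, all blocks have length one or two, so every letter $x$ bounds a step. Its level therefore exceeds the lowest level by at least $p$. Equality holds exactly when a left step joins it to a lowest block, and each lowest block has one such left step. Thus $\ini(R)=E$ and $\ini(Q)=Ex^{-1}$, which gives $\ini(M)=-x^{-1}$.

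(iii) Here $g'=b$ and $v(yb^{-1})=q>0$. Also $v(R)$ is the least height of a front vertex, so $v(\widetilde M-1)=\pi$. The two letters of a peak form a block. The front end of its letter $x$ lies in a step, which must be a right step. That letter is therefore at least $q$ above the lowest level, and so $\pi\ge q-p>0$.

The set $\mathcal A$ consists of the left steps beside the lowest blocks. The neighbour of such a step across $y$ is a right step, because the block has length one. Its neighbour across $x$ contains the front end of that letter and so is not a peak. Since $\mathcal Z$ is a non-empty set of peaks, \eqref{eq:test} shows that $f$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Lemma~\ref{lem:normal} shows that (a) and (b) are the only cases. We first compute $v(\Theta)$.

\emph{Case (a), $e\neq0$.} By Lemma~\ref{lem:a}, the initial term of $b^{-e}M_n\cdots M_1$ is $b^{-e}$. This has order $eh$, and it differs from $1$ because $G$ is torsion-free. So $v(\Theta)=\min(0,eh)$.

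\emph{Case (a), $e=0$.} Now $x_0=x_n$. Let $(g_i,g_i')$ be the marks of tangle $i$, and put
\[
C_i=(1-x_ig_{i+1}^{-1})^{-1}(1-x_ig_i'^{-1}).
\]
Then $\Theta$ is conjugate to
\begin{equation}\label{eq:conj}
1-C_n\widetilde M_n\cdots C_1\widetilde M_1 .
\end{equation}
If $i$ is not a conflict, then $C_i=1$. If it is, then $C_i-1$ has order $X_i$ and initial term $\pm x_i\ini(\theta)$, whose support is $\{\sigma_i\}$. By Lemma~\ref{lem:a}, every factor in \eqref{eq:conj} differs from $1$ by an element of order at least $\delta>0$. The part of \eqref{eq:conj} of order $\delta$ is therefore, up to sign, the sum of the initial terms of those $\widetilde M_i-1$ and $C_i-1$ which have order $\delta$. This sum is non-zero by Lemma~\ref{lem:nocancel}(i). So $v(\Theta)=\delta$, and in particular $\delta$ does not depend on how ties were broken.

\emph{Case (b).} Call the normal form \emph{exceptional} if $e=0$, all $|s_i|>1/2$, and the signs alternate. In that case give every tangle the marks $(c,d)$. There are no conflicts, and the preceding argument with Lemma~\ref{lem:b}(iii) gives $v(\Theta)=\min\pi_i$.

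Suppose that the normal form is not exceptional. By Lemma~\ref{lem:b}, the order of $b^{-e}M_n\cdots M_1$ is $\omega=eh+\kappa p$. Hence $v(\Theta)=\min(0,\omega)$ unless $\omega=0$ and
\[
b^{-e}\ini(M_n)\cdots\ini(M_1)=1 .
\]
Assume that both of these hold. Since $b\in\D^n$, Lemmas~\ref{lem:nocancel}(ii) and~\ref{lem:b}(i) show that all $|s_i|>1/2$. By Lemma~\ref{lem:b}(ii), the product is then $\pm1$ times an element of $G$. Its image in $W$ is a word in which $\sigma_i$ occurs once if $s_i<0$, and once more if $s_{i+1}>0$. If $s_i$ and $s_{i+1}$ had the same sign, then $\sigma_i$ would occur exactly once. The word would then be non-trivial, since $\sigma_i\notin U_i$. So the signs alternate. This gives $\kappa=0$ and then $e=0$, which is the exceptional case, contrary to assumption. Thus $v(\Theta)=\min(0,\omega)$.

\emph{The opposite order.} To find $v_{-\phi}(\Theta)$, use the generators $x_i^{-1}$ and $b^{-1}$, on which $-\phi$ takes the values $X_i$ and $B$. By \eqref{eq:sym}, in these generators \eqref{eq:pres} becomes the presentation for the slopes $-s_i$ and the integer $-e$. The derivatives $Q$ and $R$ become $-Qx$ and $-Ry$, up to a common left factor. So $M_i$ becomes $x_i^{-1}M_ix_{i-1}$, and $\Theta$ becomes $x_0^{-1}\Theta x_0$. Therefore $v_{-\phi}(\Theta)$ is given by the formulas just proved, with all the slopes and $e$ negated and with the same numbers $X_i$ and $B$.

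This change negates $eh$ and $\omega$ and preserves the exceptional case. It also preserves $\delta$ and the $\pi_i$, as we now check. If $h=0$, exchanging $t$ and $b$ changes no height, preserves each kind of strip, and switches every mark, so the conflicts are unchanged. If $h>0$, all the $X_i$ are equal, and exchanging $x$ and $y$ changes no height and preserves $\pi_i$. In case (a), the last assertion of Lemma~\ref{lem:a} then allows us to give every tangle the marks $(c,d)$, both before and after the change. The conflicts are the indices at which $s_i$ and $s_{i+1}$ have the same sign, and these too are unchanged.

In the four situations above, $\deg\Theta=-v_\phi(\Theta)-v_{-\phi}(\Theta)$ is thus
\[
|e|h,\qquad-2\delta,\qquad-2\min_i\pi_i,\qquad|eh+\kappa p|,
\]
respectively. Equation~\eqref{eq:norm} completes the proof.
\end{proof}

The proof also shows what the Alexander polynomial misses. After abelianization, terms from different tangles can cancel, and for $P(-2r-1,2q,-2q,2r+1)$ they cancel completely \cite{Li}. In $\D$ the essential terms survive, because they lie over different dihedral subgroups of $W$. The argument computes the norm without constructing minimal surfaces. We have not determined which faces of the norm ball are fibered, and we have not treated arborescent links other than Montesinos links.

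\end{document}
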